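\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newcommand{\N}{\mathbf{N}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\OXx}{\mathcal{O}_{X,x}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Ass}{Ass}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarkn}{Remark}

\begin{document}

\title{Noetherian adic spaces can have non-Noetherian local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide whether the local rings of Huber's locally Noetherian adic spaces
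are Noetherian. They are if the space is built from Noetherian rings of
definition. For strongly Noetherian Tate rings they need not be: over any
non-archimedean field we construct a one-dimensional strongly Noetherian
Banach domain whose adic spectrum has a local ring with non-nilpotent
nilradical.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an adic space. One calls $X$ \emph{locally Noetherian} if it is
covered by affinoids $\Spa(A,A^+)$ in which the complete ring $A$ is either
finitely generated over a Noetherian ring of definition, or a strongly
Noetherian Tate ring (compare (1.1.1) of~\cite{huber:book}). This is the
setting of Huber's \'etale cohomology. The rings of functions on rational
subsets of these affinoids are Noetherian, and the restriction maps between
them are flat. The local ring $\OXx$ at a point, however, is a direct limit
of such rings, and the transition maps involve completions. So, in contrast
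to the case of schemes, it is not clear that the local rings of a locally
Noetherian adic space are Noetherian.

In the familiar examples they are. For a rigid analytic variety this is
classical at the points corresponding to maximal ideals (\cite{bgr}
\S7.3.2), and an argument of Temkin, recorded in~\cite{conrad}, treats all
points of the associated adic space. The local rings of a Berkovich affinoid
space are Noetherian (\cite{berkovich} Theorem~2.1.4) and even
excellent~\cite{ducros}, and Poineau~\cite{poineau} has proved
Noetherianity over~$\mathbf{Z}$. Much less is available for general locally
Noetherian adic spaces. Louren\c{c}o~\cite{lourenco} defines reducedness,
normality and regularity only for a subclass, using completed local rings
at distinguished points, and he remarks in~\S2 of that paper that it is not
known whether reducedness survives rational localization. This turns out to
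be the heart of the matter. If the support of~$x$ acquires new nilpotents
each time that we shrink a neighbourhood, then the maximal ideal of $\OXx$
has no reason to be finitely generated.

In this paper we answer the question for both of Huber's classes of rings,
and the two answers are different. If $A$ is finitely generated over a
Noetherian ring of definition then every local ring of $\Spa(A,A^+)$ is
Noetherian, with no excellence assumption on~$A$ (Theorem~\ref{positive}).
This is a fairly short deduction from a theorem of Gabber. Our main result
(Theorem~\ref{main}) is that the statement is false for strongly Noetherian
Tate rings, already for domains of dimension one, and over every
non-archimedean field. The same example gives a negative answer to the
question about reducedness.

The ring in the example is the kernel of a derivation. Cutting out
Noetherian rings by means of derivations is an idea of Ferrand and
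Raynaud~\cite{ferrand-raynaud}, developed systematically by
Olberding~\cite{olberding}, and it produces local domains with non-reduced
completion. We have to perform infinitely many such modifications at once,
in a Banach algebra, and we must keep all the Tate algebras over the result
Noetherian. Most of the work goes into this last point.

Two comments are in order. First, to our recollection, Chapter~II, \S3.2
of~\cite{fujiwara-kato} asserts that the local rings of every locally
universally Noetherian rigid space are Noetherian. We have not been able to
check the exact wording, but the rings of definition of our example are
topologically universally rigid-Noetherian in the sense of that book, so an
assertion in that generality is incompatible with Theorem~\ref{main}.
Secondly, our example depends on nilpotents. We do not know whether there is
one in which all rational localizations are uniform, or one in which a local
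ring has infinite Krull dimension.

\section{Definitions}

For f-adic rings and their adic spectra we refer to
\cite{huber:valuations} and~\cite{huber:generalization}. A complete Tate
ring $A$ is \emph{strongly Noetherian} if $A\langle T_1,\dots,T_d\rangle$
is Noetherian for all $d\geq0$. In that case the ring of functions on each
rational subset of $\Spa(A,A^+)$ is again strongly Noetherian, and it is
flat over~$A$ (\cite{huber:book} Lemma~1.7.6; see also \cite{zavyalov}
Lemma~B.4.3).

Suppose instead that the complete f-adic ring $A$ is finitely generated over
a Noetherian ring of definition~$A_0$, with ideal of definition~$I$. Let
$X=\Spa(A,A^+)$, let $U$ be the rational subset defined by
$|t_1|,\dots,|t_m|\leq|s|\neq0$, and write $A_0[t/s]$ for the subring of
$A[1/s]$ generated over $A_0$ by the $t_j/s$. Then
\begin{equation}
\OX(U)=A[1/s]\otimes_{A_0[t/s]}\widehat{A_0[t/s]},\tag{$*$}
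\end{equation}
where the completion is $I$-adic (\cite{huber:valuations} Lemma~1.6). So
$\OX(U)$ is flat over~$A$, and it is finitely generated over its Noetherian
ring of definition $\widehat{A_0[t/s]}$.

In either case, for a point $x$ of a rational subset $U$ we write
$\fp_U\subset\OX(U)$ for the support of~$x$. The ring $\OXx$ is the direct
limit of the Noetherian local rings $\OX(U)_{\fp_U}$ along flat local
homomorphisms. In particular it is flat over each $\OX(U)$.

\begin{lemma}\label{limit}
Each of the following conditions implies that $\OXx$ is Noetherian.
\begin{enumerate}[(i)]
\item There is a rational neighbourhood $U_0$ of $x$ such that $\fp_U$
generates the maximal ideal of $\OX(U')_{\fp_{U'}}$ for all rational
neighbourhoods $U'\subseteq U\subseteq U_0$ of~$x$.
\item There is a local homomorphism from $\OXx$ to a Noetherian local ring
which is flat over $\OX(U)$ for every rational neighbourhood $U$ of~$x$.
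\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \cite{ega3} Chapter~0, (10.3.1.3), a filtered direct limit of
Noetherian local rings is Noetherian if the transition maps are flat and
local and each maximal ideal generates the later ones.

(ii) The target is flat over the direct limit $\OXx$, hence faithfully flat,
and Noetherianity descends along faithfully flat maps.
\end{proof}

We also fix some conventions about norms. A \emph{non-archimedean field} is
a field complete for a non-trivial non-archimedean absolute value. All norms
are ultrametric, and finite direct sums and rings of restricted power series
carry the maximum norm. For Banach spaces $M_i$ we write
$\widehat{\bigoplus}_iM_i$ for the Banach space of sequences $(m_i)$ with
$m_i\in M_i$ and $\|m_i\|\to0$. The \emph{reduction} of a normed ring or
module is its closed unit ball modulo its open unit ball, and is indicated
by a tilde. By the open mapping theorem (\cite{bgr} \S2.8.1), for every
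continuous linear surjection of Banach spaces there is a constant $c$ such
that each $m$ in the target has a preimage of norm at most $c\|m\|$. For
tuples $h=(h_j)$ and $g=(g_j)$ we put $h\cdot g=\sum_jh_jg_j$.

\section{A criterion for $\OXx$ to be Noetherian}

We begin by isolating the two things that can go wrong in the limit. The
following lemma is essentially the argument used for rigid analytic
varieties in~\cite{conrad}.

\begin{lemma}\label{criterion}
Let $X=\Spa(A,A^+)$, with $A$ of either of the two types above, and let
$x\in X$. Suppose that, as $U'\subseteq U$ range over the rational
neighbourhoods of~$x$, the Krull dimensions of the rings $\OX(U)$ are
bounded and the maps $\OX(U)\to\OX(U')$ have reduced fibres. Then $\OXx$ is
Noetherian.
\end{lemma}

\begin{proof}
Choose $U_0$ so that $\dim\OX(U_0)_{\fp_{U_0}}$ is as large as possible. For
$U'\subseteq U\subseteq U_0$, the dimension formula for flat local
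homomorphisms shows that the closed fibre of
$\OX(U)_{\fp_U}\to\OX(U')_{\fp_{U'}}$ has dimension zero. It is local and
reduced, so it is a field, and Lemma~\ref{limit}(i) applies.
\end{proof}

\begin{theorem}\label{positive}
Let $(A,A^+)$ be a complete affinoid ring, with $A$ finitely generated over
a Noetherian ring of definition. Then all the local rings of
$X=\Spa(A,A^+)$ are Noetherian.
\end{theorem}

We shall use two facts about the completion $R\to\widehat{R}$ of a
quasi-excellent ring along an ideal. The map is regular (\cite{ega4}
(7.4.6)), and $\widehat{R}$ is again quasi-excellent. The second fact is a
theorem of Gabber; see~\cite{kurano-shimomoto}.

\begin{proof}
Let $A_0$ and $I$ be as in~$(*)$, and let $x\in X$. If $x$ is not analytic
then its support contains~$I$. By~$(*)$ we have
$\OX(U)/I\OX(U)=(A/IA)[1/s]$, so $\fp_U=\fp_X\OX(U)$ for every~$U$, and
Lemma~\ref{limit}(i) applies.

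If $x$ is analytic then after shrinking $X$ we may assume that $A$ is Tate,
say $A=A_0[1/\varpi]$ and $I=\varpi A_0$. Let $y$ be the rank one
generization of~$x$. The map $\OXx\to\mathcal{O}_{X,y}$ is local, so by
Lemma~\ref{limit}(ii) we may replace $x$ by~$y$. Thus $x$ has rank one, and
so it is bounded by~$1$ on~$A_0$.

Suppose first that $A_0$ is quasi-excellent of finite dimension. The ring
$A_0[t/s]$ is a finitely generated subalgebra of a localization of~$A_0$, so
it is quasi-excellent, and by the dimension inequality
(\cite{matsumura} Theorem~15.5) its dimension is at most $\dim A_0$. The
same then holds for its completion. Hence every $\OX(U)$ has dimension at
most $\dim A_0$ and has a quasi-excellent ring of definition. Applying~$(*)$
with $\OX(U)$ in place of~$A$, we see that the maps $\OX(U)\to\OX(U')$ are
regular. So Lemma~\ref{criterion} applies.

In general let $\fq=\{a\in A_0:|a(x)|<1\}$ and let $A_0'$ be the completion
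of the local ring $(A_0)_\fq$ at its maximal ideal. It is excellent,
finite-dimensional, flat over~$A_0$ and $\varpi$-adically complete. Put
$A'=A_0'[1/\varpi]$ and $X'=\Spa(A',A'^\circ)$.

We claim that $x$ lifts to a point $x'\in X'$. Let $D$ be the valuation ring
of~$x$. The ring $D\otimes_{(A_0)_\fq}A_0'$ is faithfully flat over~$D$, so
it has a chain of two primes lying over the two primes of~$D$, and therefore
it maps to a valuation ring $D'$ dominating~$D$. Localizing $D'$ at the
radical of $(\varpi)$ and dividing by $\bigcap_n\varpi^nD'$ gives a rank one
valuation ring which still dominates~$D$. This defines~$x'$.

By the case already treated, $\mathcal{O}_{X',x'}$ is Noetherian. Let $U$ be
a rational neighbourhood of~$x$ as in~$(*)$, with preimage $U'$ in~$X'$. By
flatness $A_0'[t/s]=A_0'\otimes_{A_0}A_0[t/s]$. The $\varpi$-adic completion
of a flat map of Noetherian rings is flat (\cite{matsumura} Theorem~22.3),
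so $\OX(U)\to\mathcal{O}_{X'}(U')$ is flat. Thus $\mathcal{O}_{X',x'}$ is
flat over $\OX(U)$, and we conclude by Lemma~\ref{limit}(ii).
\end{proof}

\begin{corollary}
The adic space associated to a locally Noetherian formal scheme has
Noetherian local rings, and hence so does its subspace of analytic points.
\qed
\end{corollary}

\section{A counterexample}

The rest of the paper is devoted to the following result.

\begin{theorem}\label{main}
Let $k$ be a non-archimedean field. There exist a Banach $k$-algebra $A$ and
a continuous rank one valuation $x$ on~$A$ with the following properties.
\begin{enumerate}[(i)]
\item $A$ is a strongly Noetherian domain of Krull dimension one.
\item For every ring of integral elements $A^+$, the local ring of
$X=\Spa(A,A^+)$ at~$x$ contains elements $\eta_1,\eta_2,\ldots$ with
$\eta_i^2=0$ for all~$i$ and $\eta_1\eta_2\cdots\eta_n\neq0$ for all~$n$.
\end{enumerate}
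In particular the nilradical of $\OXx$ is not nilpotent, and $\OXx$ is not
Noetherian.
\end{theorem}

Here is the idea. We take a disc with countably many residue classes, and
rational subsets $H_1\subset H_2\subset\cdots$ which exhaust these classes
but miss the Gauss point~$x$. We adjoin square-zero elements
$\eps_1,\eps_2,\ldots$ to the ring of functions, and keep only those
elements whose $\eps_i$-coefficient agrees on $H_i$ with a certain
derivative of the earlier coefficients. No nilpotents survive globally. Away
from $H_i$ the $i$th condition disappears and $\eps_i$ comes back, so at $x$
all the $\eps_i$ come back. On the other hand, a non-empty Zariski closed
subset of a relative polydisc meets all but finitely many of the~$H_i$, and
this is what keeps the Tate algebras Noetherian.

We are free to replace $k$ by a complete extension, so we assume that its
residue field is infinite. Fix $\varpi\in k$ with $0<|\varpi|<1$, and
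elements $\lambda_1,\lambda_2,\ldots$ of $k^\circ$ with distinct reductions.
Put $P_i=(u-\lambda_1)\cdots(u-\lambda_i)\in k^\circ[u]$.

\subsection{A disc with countably many residue classes}

Let $K$ be a complete extension of~$k$, which will be chosen in the next
subsection. Let $S$ be the set of $q\in K^\circ[u]$ with $|q(\lambda_m)|=1$
for all~$m$, and let $F$ be the completion of $S^{-1}K[u]$ for the Gauss
norm. This norm is multiplicative and takes values in~$|K|$. The reduction
$R$ of~$F$ is a localization of $\widetilde{K}[u]$. It is a principal ideal
domain whose maximal ideals are the $(u-\widetilde\lambda_m)$.

Call a polynomial \emph{split} if it is a finite product of factors
$u-\lambda_m$, with repetitions and the empty product allowed. If $q$ is
split then the elements of $S$ are units in the finite $K^\circ$-algebra
$K^\circ[u]/(q)$. Hence $S^{-1}K^\circ[u]/(q)=K^\circ[u]/(q)$, and on
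completing we get
$$F^\circ=qF^\circ\oplus K^\circ[u]_{<\deg q}.$$

Fix $d\geq0$, write $T=(T_1,\dots,T_d)$, and put $C=F\langle T\rangle$. The
next lemma is a variant of the usual division algorithm in Tate algebras
(compare \cite{bgr} \S5.2.7). What matters for us is that the space $V$ of
quotients is described by conditions on the exponents of $T$ alone.

\begin{lemma}\label{division}
Let $\fa$ be a $C$-submodule of $C^p$ and let $\fa_0$ be a dense subset
of~$\fa$. There are $g_1,\dots,g_r\in\fa_0$, subsets
$\Delta_1,\dots,\Delta_r\subseteq\N^d$, and a closed $K$-subspace
$N\subseteq C^p$ with $N\cap\fa=0$, such that if we set
$$V=\Bigl\{h\in C^r\;:\;h_j=\sum_{\alpha\in\Delta_j}h_{j,\alpha}T^\alpha
\mbox{ with }h_{j,\alpha}\in F\Bigr\}$$
then $(h,\nu)\mapsto h\cdot g+\nu$ is an isometric bijection
$V\oplus N\to C^p$.

In particular $\fa=V\cdot g$ is closed and finitely generated, and $F$ is
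strongly Noetherian.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_p$ be the standard basis. Order the monomials
$T^\alpha e_l$ first by the degree of~$\alpha$, then lexicographically
by~$\alpha$, and then by~$l$. For a monomial~$\gamma$, let
$\fl_\gamma\subseteq R$ be the ideal consisting of $0$ and the leading
coefficients of those elements of $\widetilde\fa\subseteq R[T]^p$ whose
leading monomial is~$\gamma$. Then $\fl_\gamma\subseteq\fl_{T^\alpha\gamma}$.
Put $\Gamma=\{\gamma:\fl_\gamma\neq0\}$.

By Dickson's lemma any set of monomials has finitely many minimal elements
under divisibility. Apply this to~$\Gamma$. As a non-zero ideal of $R$ lies
in only finitely many ideals, only finitely many ideals $\fl_\gamma$ occur.
Now apply it to each set on which $\fl_\gamma$ is constant. We obtain
$\gamma_1,\dots,\gamma_r\in\Gamma$ and subsets $\Delta_j\subseteq\N^d$ such
that each $\gamma\in\Gamma$ equals $T^\alpha\gamma_j$ for exactly one pair
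$(j,\alpha)$ with $\alpha\in\Delta_j$, and $\fl_\gamma=\fl_{\gamma_j}$ for
this pair. Write $\fl_{\gamma_j}=(\widetilde{q}_j)$ with $q_j$ split, and
choose $g_j\in\fa_0$ of norm~$1$ whose reduction has leading term
$\widetilde{q}_j\gamma_j$. Let $N$ consist of the elements of $C^p$ in which
the coefficient of $T^\alpha\gamma_j$ lies in $K[u]_{<\deg q_j}$, for all
$j$ and all $\alpha\in\Delta_j$.

A non-zero element of $\widetilde\fa$ has its leading coefficient in the
corresponding ideal~$\fl_\gamma$, so it does not lie in~$\widetilde{N}$.
Hence $\widetilde{N}\cap\widetilde\fa=0$, and after scaling we see that
$N\cap\fa=0$. The elements $T^\alpha\widetilde{g}_j$ with
$\alpha\in\Delta_j$ have distinct leading monomials, so they are linearly
independent over~$R$. Therefore our map $V\oplus N\to C^p$ is injective on
reductions, which means that it is an isometry.

Finally, choose $g_j'$ with $\|g_j-g_j'\|<1$ which is the sum of
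$q_j\gamma_j$ and an $F$-linear combination of smaller monomials. The map
$(h,\nu)\mapsto h\cdot g'+\nu$ is also an isometry. Its image contains
$F\gamma$ for every~$\gamma$, by induction on $\gamma$ and the decomposition
$F=q_jF\oplus K[u]_{<\deg q_j}$, so it is bijective. Our map differs from it
by an operator of norm less than~$1$, and is therefore bijective too.
\end{proof}

For $i\geq1$ let $H_i$ be the rational subset $|P_i^i|\leq|\varpi|$ of
$\Spa(F,F^\circ)$. Its ring of functions is
$$F_i=F\langle W\rangle/(\varpi W-P_i^i),$$
which we equip with the quotient norm. Let $\Lambda_i$ be the image of
$F^\circ\langle W\rangle$ in~$F_i$. It lies between the open and closed unit
balls. Put $C_i=F_i\langle T\rangle$; this is the rational localization of
$C$ defined by the same inequality.

\begin{lemma}\label{holes}
With this notation:
\begin{enumerate}[(i)]
\item The ring $K^\circ[u,P_i^i/\varpi]$ is dense in $\Lambda_i$.
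\item The map $C\to C_i$ is flat and injective, has dense image, and factors
through~$C_{i+1}$.
\item If $\fa$ is a proper ideal of $C$, then $\fa C_i\neq C_i$ for all but
finitely many~$i$.
\item In the situation of Lemma~\ref{division}, let $V_i\subseteq C_i^r$ be
defined in the same way as $V$, with coefficients in~$F_i$. If $h\in V_i$
and $h\cdot g=0$ in $C_i^p$, then $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $q\in S$. As $P_i^i$ is split, there are $q',q''\in K^\circ[u]$ with
$qq'=1+P_i^iq''=1+\varpi Wq''$. So $1/q$ is a limit of elements of
$K^\circ[u,W]$.

(ii) Flatness holds because $C$ is strongly Noetherian. The ring $C_i$ is
non-zero, as one sees by evaluating at $u=\lambda_1$, and $C$ is a domain,
so flatness implies injectivity. Density follows from~(i). The last
assertion holds because $P_i^i$ divides $P_{i+1}^{i+1}$ in $k^\circ[u]$.

(iii) We use the notation of the proof of Lemma~\ref{division}, with $p=1$.
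Suppose first that the monomial $1$ belongs to~$\Gamma$. Then some split
polynomial $q$ is congruent modulo $\fa$ to an element of norm less
than~$1$. Any given power of $q$ divides $P_i^i$ for large~$i$. So for large
$i$ we have $P_i^i\equiv\varpi w$ modulo $\fa$ with $\|w\|\leq1$, and
$W\mapsto w$ defines a map of $C$-algebras $C_i\to C/\fa$. Thus
$\fa C_i\neq C_i$.

Now suppose that $1\notin\Gamma$. Choose $m$ such that $u-\lambda_m$ divides
none of the~$q_j$, and consider the surjection $C\to K\langle T\rangle$
given by $u\mapsto\lambda_m$. The reduction of $g_j(\lambda_m)$ still has
leading monomial~$\gamma_j$. Since $\fa=V\cdot g$, every non-zero element of
the image of $\fa$ has a scalar multiple of norm~$1$ whose reduction has its
leading monomial in~$\Gamma$. So the image of $\fa$ does not contain~$1$.
Our surjection factors through $C_i$ for all $i\geq m$, and the claim
follows.

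(iv) Let $\pi:C^r\to V$ send $h$ to the unique element of $V$ having the
same product with~$g$. This is an $F$-linear projection of norm at most~$1$.
Using the same values on the elements $T^\alpha e_j$, we extend it to a
continuous $F_i$-linear map $\pi_i:C_i^r\to V_i$, which is the identity
on~$V_i$. By flatness, the relations among the $g_j$ with coefficients in
$C_i$ are generated by those with coefficients in~$C$. As $C$ is dense in
$C_i$, the latter relations are dense in the former. They are killed
by~$\pi$, so $\pi_i$ kills every relation over~$C_i$.
\end{proof}

\subsection{The kernel of a derivation}

We now choose~$K$. Put $k_0=k$. Given $k_\nu$, let $k_{\nu+1}$ be the purely
transcendental extension of $k_\nu$, with the Gauss norm, generated by one
variable $s_{\nu,j,\mu}$ for each $j\in\{1,\dots,\nu+1\}$ and each
polynomial $\mu\in k_\nu^\circ[u,P_j^j/\varpi]$. The union $k_\infty$ of the
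$k_\nu$ is a purely transcendental extension of $k$ with the Gauss norm. Let
$K$ be its completion.

Define $k$-linear derivations $\delta_i:k_\infty\to k_\infty[u]\subset F_i$
by
$$\delta_i(s_{\nu,j,\mu})=\begin{cases}\mu&\mbox{if }j=i,\\
0&\mbox{otherwise.}\end{cases}$$
Then $\delta_i(k_\nu)\subseteq k_\nu[u]$, and $\delta_i(k_\nu)=0$ for
$i>\nu$. The values on the variables lie in $\Lambda_i$, so
$\|\delta_i(a)\|\leq|a|$ when $a$ is a polynomial in the variables, and by
the quotient rule this holds for all $a\in k_\infty$. We extend $\delta_i$
by continuity to~$K$, then to $S^{-1}K[u][T]$ by requiring it to kill $u$
and the~$T_j$, and then by continuity again. The result is a derivation
$$\delta_i:C\to C_i$$
of norm at most~$1$. The subrings $D_\nu=(S\cap k_\nu[u])^{-1}k_\nu[u][T]$
have dense union in~$C$. They satisfy $\delta_i(D_\nu)\subseteq D_\nu$ for
all~$i$, and $\delta_i(D_\nu)=0$ for $i>\nu$. In particular
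$\|\delta_i(a)\|\to0$ as $i\to\infty$, for each $a\in C$.

Let $\eps_1,\eps_2,\ldots$ be commuting variables with $\eps_i^2=0$, and for
a finite set $I$ of positive integers put $\eps^I=\prod_{i\in I}\eps_i$. Let
$E$ be the Banach algebra of sums $\sum_Ia_I\eps^I$ with $a_I\in C$ tending
to zero, and let
$$E_i=C[\eps_1,\dots,\eps_i],\qquad
M_i=E_{i-1}\otimes_CC_i=C_i[\eps_1,\dots,\eps_{i-1}],\qquad
M=\widehat{\bigoplus}_{i\geq1}M_i.$$
The ring $E_i$ is both a subring and a quotient of~$E$. We write $z^{(i)}$
for the image of $z\in E$ in~$E_i$, and we always regard $E_i$ and $M_i$ as
$E$-algebras by means of the quotient maps. Note that $\eps_i$ maps to zero
in~$M_i$. Let $\one_i\in M$ be the unit element of the summand~$M_i$.

Applying $\delta_i$ to coefficients gives a derivation
$\delta_i:E_{i-1}\to M_i$. For $z\in E$ write $z^{(i)}=a+\eps_ia'$ with
$a,a'\in E_{i-1}$, and set
$$\theta_i(z)=a'-\delta_i(a)\in M_i.$$
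One checks at once that $\theta_i:E\to M_i$ is a $k$-linear derivation of
norm at most~$1$. We have $\|\theta_i(z)\|\to0$, because this is so for
$z=a_I\eps^I$. Hence the $\theta_i$ combine to give a continuous derivation
$\theta:E\to M$. It kills $k[u,T]$, and $\theta(\eps_i)=\one_i$.

We define $A$ to be the kernel of $\theta$ in the case $d=0$. It is a Banach
$k$-algebra containing $k[u]$. For general $d$ the map $\theta$ acts on each
coefficient of a power series in $T$ separately, so its kernel is
$$B=A\langle T_1,\dots,T_d\rangle.$$
We shall also need the closed subalgebras
$$B_n=\{z\in E:\theta_i(z)=0\mbox{ for all }i>n\}.$$
Thus $B=B_0\subseteq B_1\subseteq\cdots$, and $\eps_1,\dots,\eps_n\in B_n$.

\begin{lemma}\label{dense}
\begin{enumerate}[(i)]
\item For every $n\geq0$ the map $B_n\to E_n$ has dense image.
\item The map $\theta:E\to M$ is surjective. In particular
$\theta_i:B_i\to M_i$ is surjective for every $i\geq1$.
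\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z_n\in D_\nu[\eps_1,\dots,\eps_n]$, and for $i>n$ define
$z_i=z_{i-1}+\eps_i\delta_i(z_{i-1})\in D_\nu[\eps_1,\dots,\eps_i]$. The
sequence is eventually constant, and its final value $z$ satisfies
$z^{(i)}=z_i$ for all $i\geq n$. So $z\in B_n$ and $z$ maps to~$z_n$.

(ii) Let $G$ be the closure of the image of the closed unit ball of~$E$. It
is a subgroup of~$M$. We show by induction on $|I|$ that $G$ contains
$\mu T^\alpha\eps^I\one_i$ whenever $\mu\in\Lambda_i$ and
$I\subseteq\{1,\dots,i-1\}$. By Lemma~\ref{holes}(i) we may assume that
$\mu\in k_\nu^\circ[u,P_i^i/\varpi]$ for some $\nu\geq i$. Put
$s=s_{\nu,i,\mu}$. Then $\theta(sT^\alpha)=-\mu T^\alpha\one_i$, and if $I$
is non-empty with largest element $j$ then
$$\theta(sT^\alpha\eps^I)=-\mu T^\alpha\eps^I\one_i
+sT^\alpha\eps^{I\setminus\{j\}}\one_j.$$
As $s\in\Lambda_j$, the last term lies in $G$ by the inductive hypothesis.
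This proves the claim.

It follows that $G$ contains the open unit ball of~$M$. So each $m$ in that
ball can be written as $\theta(z)+\varpi m'$ with $\|z\|\leq1$ and
$\|m'\|<1$. Iterating, we find that $m\in\theta(E)$.
\end{proof}

The next lemma plays the role that Cartan's matrix lemma plays in the gluing
of coherent sheaves (compare~\cite{kiehl}).

\begin{lemma}\label{gauge}
For every square matrix $\omega$ over $M_i$ there is an invertible matrix
$\Phi$ over $B_i$ such that $\theta_i(\Phi)+\Phi\omega=0$.
\end{lemma}

\begin{proof}
Let $c$ be a constant given by the open mapping theorem for the surjection
$\theta_i:B_i\to M_i$. The ring homomorphism $B_i\to M_i$ has dense image,
by Lemmas~\ref{dense}(i) and~\ref{holes}(ii). So we can write
$\omega=a+\omega'$, where $a$ is a matrix over $B_i$ and $c\|\omega'\|<1$.
Put $\psi_0=1$, and choose successively matrices $\psi_{m+1}$ over $B_i$
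with
$$\theta_i(\psi_{m+1})=-\psi_m\omega',\qquad
\|\psi_{m+1}\|\leq c\|\omega'\|\,\|\psi_m\|.$$
Then $\Psi=\sum_m\psi_m$ is invertible and $\theta_i(\Psi)=-\Psi\omega'$.
The matrix $\Phi=\Psi(1-\eps_ia)$ is invertible, it has the same image as
$\Psi$ in the matrices over~$M_i$, and
$\theta_i(\Phi)=-\Psi\omega'-\Psi a=-\Phi\omega$.
\end{proof}

\subsection{The ring $A$ is strongly Noetherian}

Let $J$ be an ideal of~$B$. We write $JE_i$ for the ideal of $E_i$ generated
by the image of~$J$. We first show that only finitely many of the $\eps_i$
interact with~$J$.

\begin{lemma}\label{stable}
There is an $n\geq1$ such that
\begin{equation}
\mbox{if $i>n$, $y\in E_{i-1}$ and $\eps_iy\in JE_i$, then $y\in JE_{i-1}$.}
\tag{$**$}
\end{equation}
\end{lemma}

\begin{proof}
The $Q_i=E_i/JE_i$ are finitely generated modules over the Noetherian
ring~$C$. For $i\geq1$ there is an exact sequence
$$0\to Y_i\to Q_{i-1}\xrightarrow{\ \eps_i\ }Q_i\to Q_{i-1}\to0,$$
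which defines $Y_i$, and we must show that $Y_i=0$ for large~$i$.

The derivation $\theta_i$ factors through $E_i$ and kills~$J$, so it maps
$JE_i$ into $JM_i$. It maps $\eps_iy$ to~$y$. Hence $Y_i$ maps to zero in
$M_i/JM_i=Q_{i-1}\otimes_CC_i$, and by flatness $Y_i\otimes_CC_i=0$. Using
flatness again, we see that $\fp C_i=C_i$ for every $\fp\in\Ass_C(Y_i)$. By
Lemma~\ref{holes}(iii), a given prime therefore belongs to $\Ass_C(Y_i)$ for
only finitely many~$i$. As $\Ass_C(Y_i)\subseteq\Ass_C(Q_{i-1})$, it is
enough to prove that the set $\Sigma=\bigcup_i\Ass_C(Q_i)$ is finite.

Let $\fq\in\Sigma$ be outside $\Ass_C(Q_0)$, and let $i$ be the least index
with $\fq\in\Ass_C(Q_i)$. Then $(Y_i)_\fq\neq0$, for otherwise $(Q_i)_\fq$
would be an extension of $(Q_{i-1})_\fq$ by itself, and $\fq$ would be
associated to~$Q_{i-1}$. So we can choose $\fp\in\Ass_C(Y_i)$ contained
in~$\fq$. Call it the parent of~$\fq$. It belongs to $\Ass_C(Q_{i-1})$, so
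the containment is strict.

This makes $\Sigma$ into a union of finitely many rooted trees, the roots
being the elements of $\Ass_C(Q_0)$. Each vertex $\fp$ has finitely many
children, because they lie in the sets $\Ass_C(Q_i)$ for the finitely many
$i$ with $\fp\in\Ass_C(Y_i)$. An infinite branch would be a strictly
increasing chain of ideals of~$C$. By K\"onig's lemma, $\Sigma$ is finite.
\end{proof}

Fix any $n\geq1$ satisfying~$(**)$, and any tuple $f=(f_1,\dots,f_l)$ of
elements of $J$ which generates $JE_n$. Such a tuple exists because $E_n$ is
Noetherian. We shall prove that $f$ generates~$J$. For a $B$-algebra $B'$
let
$$Z(B')=\{\sigma\in(B')^l:\sigma\cdot f=0\}$$
be the module of relations over~$B'$. We first deal with all the conditions
$\theta_i=0$ for $i>n$ simultaneously.

\begin{lemma}\label{tail}
The tuple $f$ generates the ideal $JB_n$, and the image of $Z(B_n)$
generates the $E_n$-module $Z(E_n)$.
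\end{lemma}

\begin{proof}
Let $J'$ be the ideal of $B_n$ generated by~$f$. By Lemma~\ref{dense}(i) its
image is dense in $JE_n$. Apply Lemma~\ref{division} to the submodule $JE_n$
of $E_n\cong C^{2^n}$. We obtain $g_1,\dots,g_r\in J'$, together with
$V\subseteq C^r$ and $N\subseteq E_n$, such that $N\cap JE_n=0$ and
$(h,\nu)\mapsto h\cdot g^{(n)}+\nu$ is an isometric bijection
$V\oplus N\to E_n$.

In this proof we expand elements of $E$ as $\sum_Iz_I\eps^I$, where
$z_I\in E_n$ and $I$ runs over the finite subsets of $\{n+1,n+2,\ldots\}$.
Let $V^*\subseteq E^r$ and $N^*\subseteq E$ be the subspaces of elements
having all their coefficients in $V$ and in $N$ respectively.

We claim that $(h,\nu)\mapsto h\cdot g+\nu$ is a bijection
$V^*\oplus N^*\to E$. For weights $w_i\in(0,1]$, almost all equal to~$1$,
the formula $\max_I\|z_I\|\prod_{i\in I}w_i$ defines an equivalent
submultiplicative norm on~$E$. The elements $g_j-g_j^{(n)}$ have only
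finitely many terms of norm at least~$1$, and each of these has
$I\neq\emptyset$. So we can choose the weights to make every
$g_j-g_j^{(n)}$ have norm less than~$1$. For the new norm,
$(h,\nu)\mapsto h\cdot g^{(n)}+\nu$ is an isometric bijection, and our map
differs from it by an operator of norm less than~$1$. This proves the claim.

Next, $N^*\cap JE_i=0$ for all $i\geq n$. We know this for $i=n$. For $i>n$,
an element of $N^*\cap JE_i$ maps to zero in $E_{i-1}$ by induction, so it
has the form $\eps_iy$ with $y\in N^*\cap E_{i-1}$. By~$(**)$ we have
$y\in JE_{i-1}$, and so $y=0$ by induction again. It follows that
$N^*\cap JE=0$, and hence that $JE=V^*\cdot g$.

Now let $z\in JB_n$, and write $z=h\cdot g$ with $h\in V^*$. Let $i>n$.
Since $\theta_i$ kills $z$ and~$g$, we have $\theta_i(h)\cdot g=0$ in~$M_i$.
The map $\theta_i$ does not change exponents of~$T$, so
$$\theta_i(h)=\sum_{I\subseteq\{n+1,\dots,i-1\}}v_I\eps^I
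\qquad\mbox{with }v_I\in V_i.$$
If $I$ were minimal with $v_I\neq0$, then the coefficient of $\eps^I$ in
$\theta_i(h)\cdot g$ would be $v_I\cdot g^{(n)}$, which is non-zero by
Lemma~\ref{holes}(iv). So $\theta_i(h)=0$. Thus $h\in B_n^r$ and $z\in J'$,
which proves the first assertion. Note also that
$\|h^{(n)}\|=\|z^{(n)}\|$.

For the second assertion, write $g=Gf$, where $G$ is a matrix over $B_n$ and
we view $f$ and $g$ as columns. Let $\sigma\in Z(E_n)$ and $\rho>0$, and
choose $b\in B_n^l$ with $\|b^{(n)}-\sigma\|\leq\rho$. The element
$z=b\cdot f$ satisfies $\|z^{(n)}\|\leq\rho\|f\|$. By the previous paragraph
$z=h\cdot g$ with $h\in B_n^r$ and $\|h^{(n)}\|\leq\rho\|f\|$. Then $b-hG$
belongs to $Z(B_n)$, and its image in $E_n^l$ tends to $\sigma$ as
$\rho\to0$. So the image of $Z(B_n)$ is dense in $Z(E_n)$. The submodule
that it generates is closed by Lemma~\ref{division}, and is therefore all of
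$Z(E_n)$.
\end{proof}

The remaining $n$ conditions will be imposed one at a time, and for this we
need to know that relations can be lifted over~$H_i$.

\begin{lemma}\label{relations}
For every $i\geq1$ the image of $Z(E_i)$ generates the $M_i$-module
$Z(M_i)$.
\end{lemma}

\begin{proof}
By flatness of $C_i$ over~$C$, the module $Z(M_i)$ is generated by
$Z(E_{i-1})$, and the module $Z(E_i\otimes_CC_i)$ is generated by $Z(E_i)$.
The formula $a\mapsto a+\eps_i\delta_i(a)$ defines a ring homomorphism
$E_{i-1}\to E_i\otimes_CC_i$. It sends $f^{(i-1)}$ to $f^{(i)}$, because
$\theta_i(f)=0$. So for $\sigma\in Z(E_{i-1})$ the vector
$\sigma+\eps_i\delta_i(\sigma)$ lies in $Z(E_i\otimes_CC_i)$, and hence is a
$C_i$-linear combination of elements of $Z(E_i)$. Now reduce
modulo~$\eps_i$.
\end{proof}

\begin{proposition}\label{noetherian}
The tuple $f$ generates~$J$. Consequently $A$ is strongly Noetherian.
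\end{proposition}

\begin{proof}
We prove the following two statements by descending induction on~$i$, for
$n\geq i\geq0$.
\begin{enumerate}[(a)]
\item Every element of $J$ has the form $h\cdot f$ with $h\in B_i^l$.
\item If $i\geq1$ then the image of $Z(B_i)$ generates $Z(M_i)$.
\end{enumerate}
For $i=n$ they follow from Lemmas~\ref{tail} and~\ref{relations}, and (a)
for $i=0$ is what we want.

Suppose that they hold for some $i\geq1$. As $M_i$ is Noetherian, there is a
finite matrix $\sigma$ whose rows lie in $Z(B_i)$ and generate $Z(M_i)$.
Applying $\theta_i$ to the equation $\sigma f=0$ shows that the rows of
$\theta_i(\sigma)$ lie in $Z(M_i)$. So $\theta_i(\sigma)=\omega\sigma$ for a
square matrix $\omega$ over~$M_i$. Take $\Phi$ as in Lemma~\ref{gauge}, and
put $\tau=\Phi\sigma$. Then
$$\theta_i(\tau)=\bigl(\theta_i(\Phi)+\Phi\omega\bigr)\sigma=0.$$
Thus the rows of $\tau$ lie in $Z(B_{i-1})$, and they still generate
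$Z(M_i)$.

Let $z\in J$, and write $z=h\cdot f$ with $h\in B_i^l$. Then
$\theta_i(h)\in Z(M_i)$, so $\theta_i(h)=m\tau$ for some row vector $m$
over~$M_i$. By Lemma~\ref{dense}(ii) we have $m=\theta_i(b)$ for a row
vector $b$ over~$B_i$. The vector $h-b\tau$ is killed by~$\theta_i$, so it
lies in $B_{i-1}^l$, and $(h-b\tau)\cdot f=z$. This proves (a) for $i-1$.

If $i\geq2$ then Lemma~\ref{holes}(ii) gives a map of $E$-algebras
$M_i\to M_{i-1}$. Every element of $Z(E_{i-1})$ is a linear combination of
the rows of $\tau$ over~$M_i$, and hence also over~$M_{i-1}$. By
Lemma~\ref{relations} these rows therefore generate $Z(M_{i-1})$. This
proves (b) for $i-1$.

Since $d$ and $J$ were arbitrary, all the rings
$A\langle T_1,\dots,T_d\rangle$ are Noetherian.
\end{proof}

\subsection{The local ring at the Gauss point}

We can now read off the properties of~$A$.

\begin{proof}[Proof of Theorem~\ref{main}]
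(i) Take $d=0$, so that $E_0=F$. Suppose that $z\in A$ and $z^{(i-1)}=0$.
Then $z^{(i)}=\eps_iy$ with $y\in E_{i-1}$, and $y=\theta_i(z)=0$ in~$M_i$.
By Lemma~\ref{holes}(ii) this gives $y=0$. By induction, $A\to F$ is
injective, and so $A$ is a domain. It is strongly Noetherian by
Proposition~\ref{noetherian}. It is not a field, because $u-\lambda_1$ is
not a unit of~$F$.

To see that $A$ has dimension one, we show that $A/J_0$ has finite length
for each non-zero ideal~$J_0$. The proof of Lemma~\ref{division}, with $d=0$
and $p=1$, shows that $F/J_0F$ is finite-dimensional over~$K$. By the exact
sequences in the proof of Lemma~\ref{stable}, the same is true of each
$E_i/J_0E_i$. Choose $n\geq1$ such that $\fp F_i\neq F_i$ for all $i>n$ and
each of the finitely many primes $\fp\supseteq J_0F$. For any ideal
$J\supseteq J_0$, the modules $Y_i$ are supported at these primes, so they
vanish for $i>n$. Thus $(**)$ holds for all such $J$ with the same~$n$. By
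Proposition~\ref{noetherian}, two ideals $J_0\subseteq J_1\subseteq J_2$
with $J_1E_n=J_2E_n$ are equal. Hence the length of $A/J_0$ is at most
$\dim_KE_n/J_0E_n$.

(ii) Let $L$ be the completion of the fraction field of~$F$, and let $x$ be
the valuation defined by $A\to F\to L$. Put $L_n=L[\eps_1,\dots,\eps_n]$.
The space $\Spa(L_n,L_n^\circ)$ has just one point, and the continuous map
$A\to F[\eps_1,\dots,\eps_n]\to L_n$ sends this point to~$x$. So we get a
ring homomorphism $\OXx\to L_n$.

The rational subset $U_i=\{|P_i|\geq1\}$ of $X$ contains~$x$, and
$$\OX(U_i)=A\langle T\rangle/(1-P_iT),$$
where from now on $d=1$. The composite
$A\langle T\rangle\to\OX(U_i)\to\OXx\to L_n$ is the restriction of the
homomorphism $E\to E_n\to L_n$ given by $T\mapsto1/P_i$.

The element $P_i$ is topologically nilpotent in~$F_i$, so $1-P_iT$ is a unit
of~$C_i$. By Lemma~\ref{dense}(ii) there is a $y_i\in E$ with
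$\theta(y_i)=(1-P_iT)^{-1}\one_i$. Since $\theta(\eps_i)=\one_i$ and
$\theta(1-P_iT)=0$, the element
$$z_i=\eps_i-(1-P_iT)y_i$$
is killed by~$\theta$. In other words $z_i\in A\langle T\rangle$. Let
$\eta_i$ be its image in $\OXx$. For $n\geq i$ the map $\OXx\to L_n$ sends
$\eta_i$ to~$\eps_i$, and therefore $\eta_1\cdots\eta_n\neq0$.

Finally, $z_i^2=(1-P_iT)z$ for some $z\in E$, because $\eps_i^2=0$. Applying
$\theta$ gives $(1-P_iT)\theta(z)=0$. The element $1-P_iT$ has constant
term~$1$, so it is not a zero divisor in any of the rings~$M_j$. Hence
$z\in A\langle T\rangle$. So $z_i^2$ vanishes in $\OX(U_i)$, and
$\eta_i^2=0$.
\end{proof}

\begin{remarkn}
The image of $z_1$ in $\OX(U_1)$ is a non-zero nilpotent. So the strongly
Noetherian domain $A$ has a rational localization which is not reduced, as
announced in the introduction.
\end{remarkn}

\end{document}
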